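# Strict positivity of the Euler characteristic under nonpositive bisectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zheng conjectured that a compact Kähler $n$-fold with nonpositive bisectional curvature and quasi-negative Ricci curvature has $(-1)^n\chi>0$. We prove this in every dimension for Kobayashi hyperbolic manifolds, and for manifolds of nonpositive sectional curvature and their complex submanifolds. We also prove it in full in dimension three. The main new tool is a deformation of $\partial$ and $\bar\partial$ on the total space of the tangent bundle. It keeps the Kähler identities and gives the Kähler form a global potential.

## 1. Introduction

Throughout, $(X,\omega)$ is a compact connected Kähler manifold of dimension $n\ge1$ with nonpositive holomorphic bisectional curvature. Its cotangent bundle is nef. By Demailly–Peternell–Schneider [DPS] and Li–Zheng [LZ], every Chern number satisfies
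$$0\le(-1)^n\chi(X)\le(-1)^nc_\lambda[X]\le(-1)^nc_1^n[X].\tag{1}$$
Li and Zheng proposed the following complex analogue of the Hopf conjecture.

**Conjecture** ([LZ, Conjecture 4.1]). *If the Ricci curvature is negative definite at some point, then $(-1)^n\chi(X)>0$.*

The strict inequality was known in these cases:

- $n\le2$ [LZ];
- strictly negative bisectional curvature (Bloch–Gieseker [BG]);
- Kähler hyperbolic manifolds, which include those of negative sectional curvature (Gromov [G]);
- submanifolds of complex tori (Zhang [Z], Li [L1]);
- nonpositive sectional curvature and $n\le4$ (Li [L2]).

The pointwise Chern–Weil approach has limits. The top Chern form of a Griffiths positive bundle is positive in rank three (Wan [W]), but it can be negative in every rank at least nine (Du [Du]).

A *flat line* in $X$ is a holomorphic, isometric, totally geodesic immersion $\mathbb C\to X$.

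**Theorem A.** *If $\chi(X)=0$, then $X$ contains a flat line. In particular, $(-1)^n\chi(X)>0$ if $X$ is Kobayashi hyperbolic, for example if its holomorphic sectional curvature is negative.*

No assumption on the fundamental group is made. The next theorem allows flat lines.

**Theorem B.** *Suppose that the universal cover $M$ of $X$ has a holomorphic isometric immersion into a complete simply connected Kähler manifold with bounded nonpositive sectional curvature. Suppose also that the Ricci curvature of $X$ is negative definite at some point. Then $L^2$ holomorphic $n$-forms on $M$ realize arbitrary finite jets at any finite set of points, and*
$$(-1)^n\chi(X)\ge\chi(X,K_X)>0 .$$

The first hypothesis holds if $X$ has nonpositive sectional curvature, or is a complex submanifold of a compact Kähler manifold that does. Thus Theorem B removes the dimension restriction in [L2] and shows that $M$ has a Bergman metric. For these manifolds it also proves Zhang's conjecture [Z] that nef $\Omega^1_X$ and ample $K_X$ imply $\chi(X,K_X)>0$.

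**Theorem C.** *The conjecture holds for $n=3$.*

Whenever these theorems give $(-1)^n\chi(X)>0$, all signed Chern numbers are positive by (1). We do not prove the conjecture in full. A counterexample would have $n\ge4$, contain a flat line, and admit no immersion as in Theorem B.

The three proofs are independent. We write $\omega=i\sum g_{j\bar k}dz^j\wedge d\bar z^k$, and $R_{a\bar bj\bar k}=-\partial_j\partial_{\bar k}g_{a\bar b}$ in normal coordinates. Braces denote anticommutators. The constant $C$ may change from line to line.

## 2. Proof of Theorem A

Gromov [G] used a primitive of the Kähler form on the universal cover. We work on the tangent bundle instead, and obtain a potential by changing the differentials.

### 2.1. New Kähler identities

Let $\pi:Y=T^{1,0}X\to X$, with coordinates $(z^j,v^j)$. Put
$$\rho=g_{j\bar k}v^j\bar v^k,\qquad \Omega=\pi^*\omega+i\partial\bar\partial\rho .$$
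*Adapted coordinates* at $(x,v)$ are normal coordinates at $x$ that diagonalize $-R(v,\bar v,\cdot,\bar\cdot)$. Its eigenvalues satisfy $0\le\mu_j\le C\rho$. At $(x,v)$,
$$\Omega=i\sum dv^j\wedge d\bar v^j+i\sum(1+\mu_j)\,dz^j\wedge d\bar z^j.\tag{2}$$
So $\Omega$ is Kähler. Norms, adjoints and integrals on $Y$ refer to $\Omega$, normalized so that $|dv^j|=1$ in (2). Let $L=\Omega\wedge$ and $\Lambda=L^*$.

Let $N$ be the function-linear derivation of the algebra of forms that sends $dv^j$ to $dz^j$ and kills $dz^j,d\bar z^j,d\bar v^j$. It is independent of the coordinates, is nilpotent, and commutes with $\bar N$. By (2), it is uniformly bounded. The odd derivation $D=[N,\partial]$ acts on coefficients by
$$D=\sum dz^j\wedge\frac{\partial}{\partial v^j}.$$
This formula shows that $\partial,\bar\partial,D,\bar D$ square to zero and anticommute, and that $D,\bar D$ commute with $N,\bar N$. Also $[N,\bar\partial]=0$. Define
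$$A=\bar\partial+D,\qquad B=\partial-\bar D,\qquad Q=A+B,\qquad \Psi=e^{N-\bar N}.$$
Then $A^2=B^2=\{A,B\}=0$ and $Q=\Psi d\Psi^{-1}$. Both $\Psi$ and $\Psi^{-1}$ are uniformly bounded.

**Lemma 1.** *We have*
$$\Omega=iBA\rho,\qquad[\Lambda,A]=-iB^*,\qquad[\Lambda,B]=iA^* .$$

*Proof.* Put $\lambda=D\rho=g_{j\bar k}\bar v^k dz^j$. Since $\omega$ is Kähler, $\partial\lambda=0$. Also $iD\bar D\rho=\pi^*\omega$. Expanding $iBA\rho$ gives the first formula. Moreover $D\Omega=i\partial\bar\partial\lambda=0$, and so $\bar D\Omega=0$.

The algebra automorphism $\Phi=e^{N+\bar N}$ is real, preserves bidegrees, and fixes top-degree forms. It conjugates $\partial$ to $\partial+D$ and $\bar\partial$ to $\bar\partial+\bar D$. Hence $\Omega'=\Phi^{-1}\Omega$ is a closed positive $(1,1)$-form. Furthermore, $\Phi$ is an $L^2$ isometry from forms with metric $\Omega'$ to forms with metric $\Omega$. The Kähler identities of $\Omega'$ therefore become
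$$[\Lambda,\partial+D]=i(\bar\partial+\bar D)^*,\qquad[\Lambda,\bar\partial+\bar D]=-i(\partial+D)^*.$$
Subtracting those of $\Omega$ gives $[\Lambda,D]=i\bar D^*$ and $[\Lambda,\bar D]=-iD^*$. The remaining formulas follow. ∎

### 2.2. An energy identity

We identify a $1$-form with exterior multiplication by it, so that $\{\eta,\eta'^*\}=\langle\eta,\eta'\rangle$. Put $\alpha=A\rho=\bar\partial\rho+\lambda$ and $\beta=B\rho=\partial\rho-\bar\lambda$. By (2),
$$\langle\alpha,\beta\rangle=0,\qquad|\alpha|^2=|\beta|^2=2\rho-\delta,\qquad\delta:=\sum_j\frac{\mu_j}{1+\mu_j}|v^j|^2 .\tag{3}$$
For real $s$ let $A_s=A+s\alpha$ and $B_s=B+s\beta$, and define
$$E_s(u)=\|A_su\|^2+\|A_s^*u\|^2+\|B_su\|^2+\|B_s^*u\|^2.$$
For a function $f$, let $|df|_0$ be the Euclidean norm of $df$ in adapted coordinates.

**Lemma 2.** *Let $s>0$, let $u$ be a compactly supported smooth form of degree $2n-2q$, and let $f$ be a smooth real function. Then*
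$$E_s(u)=\|Qu\|^2+\|Q^*u\|^2+2s^2\!\int(2\rho-\delta)|u|^2-4sq\|u\|^2,\tag{4}$$
$$s\Big|\int\langle Af,\beta\rangle|u|^2\Big|\le C(n)\,\big\||df|_0\,u\big\|\,E_s(u)^{1/2}.\tag{5}$$

*Proof.* Write $\Delta_P=\{P,P^*\}$. Lemma 1 and the commutators of its identities with $\rho$ give, for all real $s$,
$$[\Lambda,A_s]=-iB_{-s}^*,\qquad[\Lambda,B_{-s}]=iA_s^*,\qquad\{A_s,B_{-s}\}=-2isL.\tag{6}$$
Since $A_s^2=0$, the first identity gives $\{A_s,B_{-s}^*\}=0$. Commute the third with $\Lambda$. In degree $2n-2q$ we have $[\Lambda,L]=2q$, so
$$\Delta_{B_{-s}}=\Delta_{A_s}+4sq .$$
Taking $s=0$ in these two facts yields $\Delta_Q=2\Delta_A$. Therefore
$$\Delta_{A_s}+\Delta_{B_s}=\Delta_{A_s}+\Delta_{A_{-s}}-4sq=\Delta_Q+2s^2|\alpha|^2-4sq .$$
This is (4).

Now let $\Delta=\Delta_{A_s}$. Since $A_s$ commutes with $L$, (6) gives $[\Lambda,\Delta]=2s\Lambda$. Thus $\Delta$ commutes with $L\Lambda$, whose eigenvalues are nonnegative constants depending only on $n$. Consequently
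$$\|A_s\Lambda u\|^2\le(\Delta\Lambda u,\Lambda u)\le(\Delta u,L\Lambda u)\le CE_s(u).$$
By (6), $\|B_{-s}^*u\|\le CE_s(u)^{1/2}$. Since $2s\beta^*=B_s^*-B_{-s}^*$, we obtain
$$s\|\beta^*u\|\le CE_s(u)^{1/2}.\tag{7}$$

The relation $\{A_s,B_{-s}^*\}=0$ says that $(A_su_1,B_{-s}u_2)+(B_{-s}^*u_1,A_s^*u_2)=0$. Apply this to $(fu,u)$ and to $(u,fu)$, and subtract:
$$(Af\wedge u,B_{-s}u)=((Bf)^*u,A_s^*u)+(A_su,Bf\wedge u)-(B_{-s}^*u,(Af)^*u).$$
We have $|Af|,|Bf|\le C|df|_0$ and $B_{-s}=B_s-2s\beta$. Hence $s|(Af\wedge u,\beta\wedge u)|$ is bounded by the right side of (5). Finally,
$$\int\langle Af,\beta\rangle|u|^2=(Af\wedge u,\beta\wedge u)+(\beta^*u,(Af)^*u),$$
and (7) bounds the last term. ∎

### 2.3. A cohomology class of slow growth

The next lemma is a case of Schmid's norm estimates [S]. We give a direct proof.

**Lemma 3.** *Let $\kappa+t\zeta$, $t>0$, be Kähler classes on a compact manifold. Let $\|x\|_t$ be the $L^2$ norm of the harmonic representative of a class $x$. If $\zeta^{q+1}x=0$, then $\|x\|_t^2=O(t^q)$ as $t\to\infty$.*

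*Proof.* In this proof, $L$, $\Lambda$ and $\zeta$ act on cohomology. By the Lefschetz decomposition and the Hodge–Riemann relations, $\|x\|_t^2$ is a rational function of $t$.

If a Kähler form varies with velocity $\sigma$, the density $|u|^2dV$ of a fixed form varies with velocity $\langle[\Lambda,\sigma]u,u\rangle dV$. This is seen by diagonalizing $\sigma$. Harmonic representatives vary by exact forms, which do not contribute to the first derivative of the norm. Hence
$$\tfrac{d}{dt}(x,y)_t=(hx,y)_t,\qquad h=[\Lambda,\zeta].$$
In particular $h=h^*=[\zeta^*,L]$. Differentiating the constant operator $[\Lambda,L]$ gives $[\Lambda'+\zeta^*,L]=0$. By $\mathfrak{sl}_2$ theory, an operator of degree $-2$ commuting with $L$ is zero. So $\Lambda'=-\zeta^*$, and
$$(\|x\|^2)''=\|hx\|^2+\|\zeta^*x\|^2-\|\zeta x\|^2.$$

Assume $x\neq0$, and let $p\le q$ be maximal with $\zeta^px\ne0$. Put $n_j=\|\zeta^jx\|^2$, $r_j=n_j/n_{j-1}$ for $1\le j\le p$, and $r_0=r_{p+1}=0$. The last formula and Cauchy–Schwarz give
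$$(\log n_j)''\ge r_j-r_{j+1}\qquad(0\le j\le p).$$
Let $a_j$ be the degree of the rational function $n_j$ at infinity, so that $t^2(\log n_j)''\to-a_j$. Let $l\le p$ be the least index with $t^2r_{l+1}\to0$. Then $a_j\ge a_0-2j$ for $j\le l$. Summing the differential inequalities gives
$$0\ge a_0+\dots+a_l\ge(l+1)(a_0-l).$$
Thus $a_0\le l\le q$. ∎

**Lemma 4.** *If $\chi(X)=0$, there are an integer $q\ge1$ and a nonzero class $c\in H^{2n-2q}(Y,\mathbb C)$ with representatives $u_s$ such that*
$$\int_Y e^{-2s\rho}|u_s|^2\le Cs^{-q}\qquad(0<s\le1).$$

*Proof.* Let $k$ be maximal with $c_k(X)\ne0$ in real cohomology. Then $q=n-k\ge1$. Compactify $Y$ to the bundle of lines $\bar Y=\mathbb P(\mathcal O\oplus T_X)$, and let $\xi=c_1(\mathcal O(1))$. Put
$$x=\sum_{j=0}^kc_j(X)\,\xi^{k-j}.$$
The projective bundle relation $\sum_jc_j(X)\xi^{n+1-j}=0$ says that $\xi^{q+1}x=0$. Since $\xi|_Y=0$, the restriction $c=x|_Y=\pi^*c_k(X)$ is nonzero.

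Consider
$$\Omega_s=\pi^*\omega+s^{-1}i\partial\bar\partial\log(1+s\rho).$$
The second term extends smoothly to $\bar Y$, is semipositive, and is positive on the fibres. So $\Omega_s$ is a Kähler form on $\bar Y$, in the class $[\omega]+2\pi\xi/s$. Since $i\partial\rho\wedge\bar\partial\rho\le\rho\, i\partial\bar\partial\rho$, on $Y$ we have
$$(1+s\rho)^{-2}\Omega\le\Omega_s\le\Omega.$$
Let $u_s$ be the $\Omega_s$-harmonic representative of $x$. Then
$$|u_s|_\Omega^2\,dV_\Omega\le(1+s\rho)^{4n}|u_s|^2_{\Omega_s}\,dV_{\Omega_s}.$$
The function $e^{-2s\rho}(1+s\rho)^{4n}$ is uniformly bounded, so Lemma 3 gives the estimate. ∎

### 2.4. Monotonicity

Assume $\chi(X)=0$ and take $c,q$ from Lemma 4. Consider the forms $b\in L^2(e^{-2s\rho})$ for which $\Psi^{-1}b$ is a closed current representing $c$. These conditions are tested against compactly supported forms. They therefore define a closed affine subspace, which is nonempty and does not contain $0$. Let $b_s$ be its element of least norm, and let $m(s)$ be the squared norm. Then $m$ is nonincreasing and
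$$0<m(s)\le Cs^{-q}.\tag{8}$$

Put $\phi_s=m(s)^{-1/2}e^{-s\rho}b_s$, and write $\langle f\rangle_s=\int f|\phi_s|^2$. Closedness and minimality give
$$Q\phi_s=-s(\alpha+\beta)\phi_s,\qquad Q^*\phi_s=-s(\alpha+\beta)^*\phi_s.\tag{9}$$
Since $Q$ is conjugate to $d$, the operator $Q+Q^*$ is elliptic. So $\phi_s$ is smooth.

Let $s$ be a point where $m$ is differentiable. For $s'>s$ we have $m(s')\le\int e^{-2s'\rho}|b_s|^2$. Monotone convergence gives
$$2\langle\rho\rangle_s\le-(\log m)'(s)<\infty.\tag{10}$$
Apply Lemma 2 to $\eta(\rho/T)\phi_s$, where $\eta$ is a compactly supported cutoff equal to $1$ near $0$, and let $T\to\infty$. The cutoff errors vanish because $|Q\,\eta(\rho/T)|\le CT^{-1/2}$. By (3), (4) and (9), the energies converge to
$$\mathcal E_s=4s^2\langle2\rho-\delta\rangle_s-4sq\ \ge0.$$
Equivalently,
$$2s\langle\rho\rangle_s=q+\varepsilon(s),\qquad\varepsilon(s):=s\langle\delta\rangle_s+\frac{\mathcal E_s}{4s}\ge0.\tag{11}$$
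Also, (5) passes to the limit, with $\mathcal E_s$ in place of $E_s(u)$, whenever $|df|_0\le C\sqrt\rho$.

By (10) and (11), $-s(\log m)'-q\ge\varepsilon(s)\ge0$ almost everywhere. Since $m$ is monotone, (8) gives
$$\int_0^1\big(-s(\log m)'-q\big)\frac{ds}s<\infty .$$
Hence there is a sequence $s\to0$ along which
$$2s\langle\rho\rangle_s\to q,\qquad s\langle\delta\rangle_s\to0,\qquad\mathcal E_s/s\to0.\tag{12}$$

### 2.5. The flat line

Let $S=\{\rho=1\}$. Choose a smooth function $0\le\tau\le1$ with $\tau=0$ on $[0,\frac12]$ and $\tau=1$ on $[1,\infty)$. Define measures $\nu_s$ on $S$ by
$$\int_Sh\,d\nu_s=2s\big\langle\tau(\rho)\,\rho\,h(v/|v|)\big\rangle_s.$$
By (12), a subsequence converges weakly to a measure $\nu$ of mass $q>0$. Let $\Sigma$ be its support.

For $\rho\ge\frac12$,
$$\rho^{-1}|R(v,\bar v,v,\bar v)|=\rho^{-1}\sum\mu_j|v^j|^2\le C\delta .$$
So (12) shows that the holomorphic sectional curvature vanishes on $\Sigma$. That is, $\mu_jv^j=0$ there for every $j$.

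Let $G=v^j\partial_{z^j}-\Gamma_{jk}^lv^jv^k\partial_{v^l}$ be the complex geodesic vector field. It is tangent to $S$. For a smooth real function $h$ on $S$, put $f=\tau(\rho)\sqrt\rho\,h(v/|v|)$. Then
$$|df|_0\le C\sqrt\rho,\qquad\bar Gf=\tau(\rho)\,\rho\,(\bar Gh)(v/|v|).$$
In adapted coordinates,
$$\langle Af,\beta\rangle=-\sum_j\frac{\bar v^j}{1+\mu_j}\frac{\partial f}{\partial\bar z^j},\qquad\text{so}\qquad|\bar Gf+\langle Af,\beta\rangle|\le C\sqrt{\delta\rho}.$$
By (5) and (12),
$$\Big|\int\bar Gh\,d\nu_s\Big|\le C\big(\langle\rho\rangle_s\mathcal E_s\big)^{1/2}+Cs\big(\langle\rho\rangle_s\langle\delta\rangle_s\big)^{1/2}\longrightarrow0 .$$
Thus $\nu$, and hence $\Sigma$, is invariant under the flows of $G_1=G+\bar G$ and $G_2=i(G-\bar G)$.

In adapted coordinates,
$$[G,\bar G]=\sum\mu_j\big(v^j\partial_{v^j}-\bar v^j\partial_{\bar v^j}\big).$$
This vanishes on the invariant set $\Sigma$, so the two flows commute there. For $v_0\in\Sigma$, put $\sigma(x+iy)=\exp(xG_1)\exp(yG_2)v_0$. Then $\partial_x\sigma=G_1$ and $\partial_y\sigma=G_2$. So $\pi\circ\sigma:\mathbb C\to X$ is holomorphic, and its derivative is the parallel unit vector field $\sigma$. It is a flat line. Together with (1), this proves Theorem A. ∎

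## 3. Proof of Theorem B

Let $F:M\to\mathcal N$ be the immersion and let $\Gamma$ be the deck group. By the Gauss equation, the second fundamental form of $F$ is bounded. We use the following standard results.

**(H)** (Hörmander–Demailly [De].) Let $\theta$ be a Kähler form on a manifold that admits a complete Kähler metric, and let $\varphi$ be plurisubharmonic with $i\partial\bar\partial\varphi\ge\theta$. Every $\bar\partial$-closed $(n,1)$-form $w\in L^2(\theta,e^{-\varphi})$ equals $\bar\partial u$ for some $u$ with $\|u\|\le\|w\|$ in these norms.

**(V)** (Cao–Xavier [CX], Jost–Zuo [JZ].) If a complete Kähler form on an $n$-fold has a primitive of linear growth, then $L^2$ harmonic forms vanish outside degree $n$. The Kähler form of $\mathcal N$ has such a primitive.

Pull this primitive back to $M$. By (V) and Atiyah's $L^2$ index theorem [A],
$$(-1)^n\chi(X)=\sum_ph_{(2)}^{p,n-p}\ge h_{(2)}^{n,0}=\chi(X,K_X).$$
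The von Neumann dimension $h^{n,0}_{(2)}$ is positive once $M$ has a nonzero $L^2$ holomorphic $n$-form. So it suffices to prove the assertion about jets.

### 3.1. A gain on a set of positive density

Let $r$ be the distance from a point of $\mathcal N$. On $\mathcal N$ put $\psi=\sqrt{1+r^2}$, $V=\nabla\psi$ and $U=\operatorname{Hess}\psi$. Hessian comparison gives
$$\psi U+d\psi\otimes d\psi\ge g,\qquad0<U\le Cg,\qquad|V|^2=1-\psi^{-2}.$$
For a real unit vector $\xi$, put $a(\xi)=\langle V,\xi\rangle^2+\langle V,J\xi\rangle^2\le1$. Then
$$\psi\big(U(\xi,\xi)+U(J\xi,J\xi)\big)\ge2-a(\xi)\ge a(\xi).\tag{13}$$
Write $\psi$ also for $\psi\circ F$. It is strictly plurisubharmonic, and (13) gives $\psi\,i\partial\bar\partial\psi\ge i\partial\psi\wedge\bar\partial\psi$. For $0<\kappa\le1$, let $E\subset M$ be the set where
$$\psi\,i\partial\bar\partial\psi\ge(1+\kappa)\,i\partial\psi\wedge\bar\partial\psi.$$
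Fix a ball $B_0\subset M$ on which $\operatorname{Ric}\le-c_0g$, with $c_0>0$.

**Lemma 5.** *For small $\kappa$, we have $\inf_{\gamma\in\Gamma}\operatorname{vol}(E\cap\gamma B_0)>0$.*

*Proof.* Split $V=V^T+V^\perp$ along $M$, and put $Z=JV^T$. The Hessian $H$ of $\psi$ on $M$ is $U^T+O(|V^\perp|)$, where $U^T\ge0$ is the restriction of $U$.

At a point outside $E$, some unit $\xi\in TM$ makes the left side of (13) less than $(1+\kappa)a(\xi)$. Hence $1-a(\xi)\le\kappa/2$. After rotating $\xi$ in its complex line, we get
$$|V-\xi|\le\sqrt\kappa,\qquad\psi^{-1}\le\sqrt\kappa,\qquad U(J\xi,J\xi)\le2\sqrt\kappa.$$
Since $0\le U\le Cg$, it follows that outside $E$
$$|HZ|+|V^\perp|\le C\kappa^{1/4},\qquad|Z|^2\ge\tfrac12.\tag{14}$$

Now $\nabla Z=JH$ has trace zero, so the Ricci identity gives
$$\operatorname{div}(JHZ)=\operatorname{tr}(JHJH)+\operatorname{Ric}(Z,Z).$$
Because $U^T\ge0$, we have $\operatorname{tr}(JU^TJU^T)\le0$. Thus $\operatorname{tr}(JHJH)\le C|V^\perp|$. Integrate against the $\gamma$-translate $\eta_\gamma$ of a fixed nonzero cutoff $0\le\eta\le1$ supported in $B_0$:
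$$c_0\int\eta_\gamma|Z|^2\le C\int_{\gamma B_0}\big(|HZ|+|V^\perp|\big).$$
The integrands are uniformly bounded. By (14),
$$\int\eta\le C\kappa^{1/4}+C\operatorname{vol}(E\cap\gamma B_0),$$
with $C$ independent of $\gamma$ and $\kappa$. ∎

Fix such a $\kappa$. The next lemma is a dominating-set inequality of the kind studied by Luecking [Lu].

**Lemma 6.** *There is $c_1>0$ with the following property. If $\log w$ is $2$-Lipschitz and $f$ is a holomorphic $n$-form in $L^2(M,w)$, then $\int_E|f|^2w\ge c_1\int_M|f|^2w$.*

*Proof.* Choose a compact set $K\supset B_0$ whose translates cover $M$, and a connected relatively compact open set $O\supset K$. The translates of $O$ have bounded overlap. On each of them, $w$ is constant up to a uniform factor.

Call $\gamma$ *good* if $\int_{\gamma O}|f|^2\le T\int_{\gamma K}|f|^2$. The other translates $\gamma K$ together carry at most $C/T$ of the mass of $|f|^2w$. Fix $T$ so that the good ones carry at least half.

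For good $\gamma$, we claim that $\int_{E\cap\gamma B_0}|f|^2\ge c\int_{\gamma K}|f|^2$ with a uniform $c>0$. Otherwise, translate and normalize a sequence of counterexamples. By Montel's theorem, a subsequence converges uniformly on $K$ to a nonzero holomorphic form on $O$. By Lemma 5, the limit has arbitrarily small $L^2$ norm on subsets of $B_0$ whose volume is bounded below. This is impossible, because its zero set has measure zero. Summing over good $\gamma$ proves the lemma. ∎

### 3.2. Removing the weight

Let $\ell$ be a nonzero linear functional on the jets of order less than $k$ of holomorphic $n$-forms at points $p_1,\dots,p_l$. It suffices to find, for each such $\ell$, an $L^2$ holomorphic form $f$ with $\ell(f)=1$.

First we find a holomorphic $f_*$ with $\ell(f_*)=1$ and $\int|f_*|^2e^{-\psi/2}<\infty$. By Hessian comparison, logarithms of distance functions are plurisubharmonic on $\mathcal N$. The weight
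$$\varphi=\psi/4+2(n+k)\sum_j\log d\big(F(\cdot),F(p_j)\big)$$
has a discrete set of poles and is at most $\psi/2+C$. Choose a compactly supported $(n,0)$-form $\tilde f$, holomorphic near the poles, with $\ell(\tilde f)=1$. Solve $\bar\partial u=\bar\partial\tilde f$ by (H). The solution vanishes to order at least $k$ at each $p_j$, so $f_*=\tilde f-u$ works.

We now vary the weight, using the second-variation computation of Berndtsson [B]. For $T\ge1$ and $0\le t\le1$, put
$$h=\frac{\psi}{1+\psi/T},\qquad\varphi_t=\psi-(1-t)h.$$
As a function of $\psi$, $h$ is bounded and concave, with $0\le h'\le1$ and $\psi h'\le h$. Hence $\varphi_t\ge t\psi$ and $i\partial\bar\partial\varphi_t\ge t\,i\partial\bar\partial\psi$. Also $\log(he^{-\varphi_t})$ is $2$-Lipschitz.

Let $f_t$ minimize $\|f\|_t^2=\int|f|^2e^{-\varphi_t}$ among holomorphic forms with $\ell(f)=1$. Put $m(t)=\|f_t\|_t^2$. Since $h$ is bounded, these norms are equivalent and $f_t$ is smooth in $t$. We have
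$$a(t):=-(\log m)'=m^{-1}\int h|f_t|^2e^{-\varphi_t}.$$
Let $P$ be the orthogonal projection onto the holomorphic forms killed by $\ell$. Differentiating $f_t\perp\ker\ell$ gives $f_t'=P(hf_t)$. Decompose orthogonally
$$hf_t=af_t+P(hf_t)+u.$$
Here $u$ is the minimal solution of $\bar\partial u=\bar\partial h\wedge f_t$. Then
$$m''=\|hf_t\|_t^2-2\|P(hf_t)\|_t^2\le a^2m+\|u\|_t^2.$$
For $t>0$, (H) and Lemma 6 give
$$\|u\|_t^2\le\frac1t\int\frac{h}{1+\kappa1_E}|f_t|^2e^{-\varphi_t}\le\frac{1-\sigma}{t}\,am,\qquad\sigma=\frac{c_1\kappa}{1+\kappa}.$$
Thus $-a'\le(1-\sigma)a/t$, so $t^{1-\sigma}a(t)$ is nondecreasing. It follows that
$$\log\frac{m(0)}{m(1/2)}\le\frac{a(1/2)}{2\sigma},\qquad\log\frac{m(1/2)}{m(1)}\ge\frac{a(1/2)}4 .$$
Both $\sigma>0$ and $m(1)>0$ are independent of $T$, and $m(1/2)\le\int|f_*|^2e^{-\psi/2}$. So $m(0)$ is bounded independently of $T$.

As $T\to\infty$, $\varphi_0\to0$ locally uniformly. By Montel's theorem and Fatou's lemma, a subsequence of the forms $f_0$ converges to an $L^2$ holomorphic form $f$ with $\ell(f)=1$. This proves Theorem B. ∎

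## 4. Proof of Theorem C

Write $\mathcal K=-R$ and $b(v,w)=\mathcal K(v,\bar v,w,\bar w)\ge0$. Up to the factor $(2\pi)^3$, the top Chern form of $\Omega^1_X$ is, in a unitary frame,
$$\det\Big(i\sum_{j,k}\mathcal K_{p\bar rj\bar k}\,dz^j\wedge d\bar z^k\Big)_{p,r}=:\gamma(\mathcal K)\,\omega^3.$$
The inequality in the next lemma, and its proof by scaling and Schur's inequality, are due to Wan [W]. We need the equality case for Kähler tensors.

**Lemma 7.** *We have $\gamma(\mathcal K)\ge0$. If $\gamma(\mathcal K)=0$ and the Ricci tensor is definite, then $b$ vanishes on $P\times P$ for some complex $2$-plane $P$.*

*Proof.* The function $\gamma$ is $SL_3(\mathbb C)$-invariant. The trace $\sum_{j,k} b(e_j,e_k)$ is proper on the cone of Kähler tensors with $b\ge0$. So it attains a minimum on the closure of the orbit of $\mathcal K$, at a tensor $\mathcal K_0$, and $\gamma(\mathcal K_0)=\gamma(\mathcal K)$.

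Suppose $\mathcal K_0\ne0$. By first variation it is Einstein. Scale it so that the form $\Theta_v=\mathcal K_0(v,\bar v,\cdot,\bar\cdot)$ has trace $1$ for each unit vector $v$. Let $\sigma_j$ be the elementary symmetric functions of its eigenvalues, and let $\mathbb E$ denote the average over unit vectors. The Segre forms are $s_k=\binom{k+2}2\mathbb E\,\Theta_v^k$. The identity $c_3=s_3-2s_1s_2+s_1^3$ gives
$$\gamma(\mathcal K_0)=\mathbb E\,(10\sigma_3-4\sigma_2+1).$$
By Schur's inequality $1+9\sigma_3\ge4\sigma_2$, the integrand is nonnegative. It vanishes only when the eigenvalues are $(\frac12,\frac12,0)$. If this held for all $v$, the function $\mathcal K_0(v,\bar v,v,\bar v)$ would be at most $\frac12$. Its average is $\frac12$, so it would be constant. But then the eigenvalues would be $(\frac12,\frac14,\frac14)$, a contradiction. Hence $\gamma(\mathcal K)>0$.

Suppose $\mathcal K_0=0$, so that $\gamma(\mathcal K)=0$. By the singular value decomposition, there is a sequence of unitary frames $(e_j)$ and numbers $t_1\ge t_2\ge t_3$ with product $1$ such that
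$$\sum t_j^2t_k^2\,b(e_j,e_k)\to0.$$
Pass to a subsequence along which the frames converge and either $t_2\le1$ throughout or $t_2\ge1$ throughout. In the first case $t_1t_3\ge1$, so the Ricci curvature vanishes on the limit of $e_1$. In the second case the limits of $e_1,e_2$ span the required plane. ∎

Assume now that $\chi(X)=0$ and that $O=\{\operatorname{Ric}<0\}$ is nonempty. Then $\gamma\equiv0$, so Lemma 7 gives a plane $P$ at every point of $O$. It is unique, since the Ricci curvature would vanish on the intersection of two such planes. Let $e$ be a unit normal to $P$.

**The tensor along $P$.** For $u,v\in P$, we claim that
$$\mathcal K(u,\cdot,v,\cdot)=0.\tag{15}$$
Semipositivity of $b$ and polarization kill every component with three entries in $P$. Next, for all $z\in\mathbb C$,
$$0\le b(v+ze,v-ze)=-2\operatorname{Re}\big(\bar z^2\mathcal K(v,\bar e,v,\bar e)\big)+|z|^4b(e,e).$$
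This kills the remaining component and proves (15).

On $P$, the form $q(v,\bar w)=\mathcal K(e,\bar e,v,\bar w)$ equals $-\operatorname{Ric}$, so it is positive definite. We have $b(v+ze,v+ze)=4|z|^2q(v,\bar v)+O(|z|^3)$. Thus $P$ is a nondegenerate minimum of the function assigning to a plane the average of $b(v,v)$ over its unit sphere. By uniqueness and the implicit function theorem, $P$ is smooth on $O$.

**A flat foliation.** For a section $u$ of $P$ and a complexified tangent vector $\xi$, put $c_\xi(u)=\langle\nabla_\xi u,e\rangle$. Differentiating (15) shows that $\nabla_\xi\mathcal K$ vanishes when all four entries lie in $P$. It also gives, for $u,v,w\in P$,
$$(\nabla_\xi\mathcal K)(u,\bar e,v,\bar w)=-q\big(c_\xi(u)v+c_\xi(v)u,\bar w\big).\tag{16}$$
We apply the second Bianchi identity in each direction.

- For $\xi\in\bar P$, exchange $\xi$ and $\bar e$. The left side of (16) vanishes, so $c_\xi=0$.
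- For $\xi=\bar e$, exchange $\xi$ and $\bar w$. Since $c_{\bar w}=0$, the left side again vanishes by (15). So $c_{\bar e}=0$.
- For $\xi\in P$, the expression $c_\xi(u)v+c_\xi(v)u$ is symmetric in $\xi,u,v$. Thus $2c_\xi(u)u=c_u(\xi)u+c_u(u)\xi$. Taking $u,\xi$ independent gives $c_u(u)=0$ and $2c_\xi(u)=c_u(\xi)=-c_\xi(u)$. So $c_\xi=0$.

Therefore $P$ is a holomorphic foliation with flat, totally geodesic leaves.

For $\xi=e$, exchanging $\xi$ and $u$ identifies the left side of (16) with $(\nabla_uq)(v,\bar w)$. Hence $u(\log\det q)=-3c_e(u)$. If $\zeta$ is a local holomorphic submersion defining the foliation, the symmetry of $\nabla d\zeta$ gives $u(\log|d\zeta|^2)=-c_e(u)$. Consequently
$$\det q\,/\,|d\zeta|^6\ \text{ is constant along leaves.}\tag{17}$$

**Completeness.** Follow a unit-speed geodesic in a leaf from a fixed point of $O$, continuing $\zeta$ along it. Geodesics in nearby leaves give a Jacobi field $W$ with $d\zeta(W)$ a nonzero constant. Since the curvature is bounded, $|W(t)|\le Ce^{Ct}$. By (17),
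$$\log\det q\ge-C(1+t),\tag{18}$$
uniformly in the initial direction.

At a finite endpoint of the geodesic, the parallel plane $P$ has a limit. This limit satisfies (15), and $q>0$ on it by (18). These facts force the Ricci tensor to be definite there, so the endpoint lies in $O$. Thus the leaves are complete, and a leaf contains a flat line $F:\mathbb C\to O$.

**Contradiction.** The normal line is parallel along a leaf and has curvature $-q$ there. Hence $i\partial\bar\partial\log|d\zeta|^2=\operatorname{Ric}$ on the leaves. By (17) and (18), the function $f=-\frac13\log\det q\circ F$ satisfies
$$i\partial\bar\partial f=-F^*\operatorname{Ric},\qquad f(z)\le C(1+|z|).$$
A compact Kähler manifold with nef cotangent bundle and $K_X^n>0$ has ample canonical bundle (see [L2, §5]). So $-\operatorname{Ric}+i\partial\bar\partial\varphi\ge\epsilon\omega$ for some smooth function $\varphi$ on $X$ and some $\epsilon>0$. Then $f+\varphi\circ F-\epsilon|z|^2$ is subharmonic on $\mathbb C$ and tends to $-\infty$ at infinity. This contradicts the maximum principle and proves Theorem C. ∎
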